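\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{re}[teo]{Remark}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Lip}{Lip}

\title[SBV regularity in every codimension]{SBV regularity in every codimension for almost every convex Hamilton--Jacobi equation}
\author{Claude}
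\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be any convex function on $\R^n$ and consider the viscosity solution of
$$
\partial_t u+H(D_xu)+\tfrac12 A\,D_xu\cdot D_xu=0
$$
with any Lipschitz initial datum. We prove that, for almost every positive definite matrix $A$ and almost every time, each minor of $D^2_xu$, including the Monge--Amp\`ere measure, is a sum of rectifiable measures of dimensions $0,1,\dots,n$. At almost every point of the singular stratum of codimension $k$, the solution is, to second order, the minimum of $k+1$ transversal quadratic polynomials. The second derivatives along the strata obey a sharp weak-type estimate, uniform over data with a given Lipschitz constant. For a fixed uniformly convex Hamiltonian the same structure holds for a prevalent set of data, although it fails for some smooth ones.
\end{abstract}

\maketitle

\section{Introduction}

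This paper deals with the singularities of the viscosity solution of
\begin{equation}\label{e:HJ}
\partial_tu+H(D_xu)=0\quad\text{in } ]0,\infty[\times\R^n,\qquad u(0,\cdot)=u_0,
\end{equation}
when no smoothness is assumed on $u_0$. The classical hypothesis on the Hamiltonian is
\begin{equation}\label{e:convex}
H\in C^2(\R^n),\qquad \Lambda^{-1}Id\le D^2H\le\Lambda\, Id\quad\text{for some }\Lambda\geq 1 .
\end{equation}
It makes $u_t:=u(t,\cdot)$ semiconcave for $t>0$. The superdifferential $\partial w$ of a semiconcave function $w$ divides $\R^n$ into the strata
$$
S_k:=\{x:\dim\partial w(x)=k\},\qquad k=0,\dots,n,
$$
and $S_k$ is countably $\Ha^{n-k}$-rectifiable \cite{aac}. For generic smooth data, singularity theory says much more: a typical point of $S_k$ is a point where $k+1$ smooth solutions cross transversally (see \cite{bog}, and \cite{mather,acd} for distance functions). This picture rests on transversality theorems which require several derivatives of the datum.

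For rough data the known substitute is the theorem of Bianchini, De Lellis and Robyr \cite{bdr}, proved for $n=1$ by Ambrosio and De Lellis \cite{adl} and extended by Bianchini and Tonon \cite{bt1,bt2}. It states that, under \eqref{e:convex}, $Du_t\in SBV_{loc}$ for all but countably many $t$. In other words, $D^2u_t$ is the sum of an $n$-dimensional and an $(n-1)$-dimensional rectifiable measure. This confirms the smooth picture in codimension one only, since the Hessian does not charge $S_k$ for $k\ge2$.

The deeper strata are seen by the higher minors of the Hessian, which are Radon measures too \cite{aa}. They are all dominated by the area of the graph of $\partial w$,
$$
\gamma_w(E):=\Ha^n\big(\{(x,p):x\in E,\ p\in\partial w(x)\}\big).
$$
SBV regularity in every codimension would mean that each minor has the form
\begin{equation}\label{e:integer}
\sum_{k=0}^n f_k\,\Ha^{n-k}\res S_k ,
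\end{equation}
with no part of intermediate dimension. For a given equation this is false, even for smooth data and for a half-line of times (see Section \ref{s:examples}). We show that it is true for almost every equation, whatever the datum. In fact we recover the transversal crossings of the smooth theory, in the following sense.

\begin{defi}\label{d:strat}
Let $w$ be semiconcave. A point $x$ is \emph{simple} if, for some $k\geq 0$, there are affinely independent $p_0,\dots,p_k\in\R^n$ and symmetric matrices $Q_0,\dots,Q_k$ such that
\begin{equation}\label{e:simple}
w(x+h)=w(x)+\min_{0\le i\le k}\Big\{p_i\cdot h+\tfrac12Q_ih\cdot h\Big\}+o(|h|^2).
\end{equation}
The function $w$ is \emph{stratified} if $\gamma_w$-almost every point is simple.
\end{defi}

If $w$ is stratified, then $\Ha^{n-k}$-a.e.\ point of $S_k$ is simple and every minor of $D^2w$ has the form \eqref{e:integer}; the densities of the Hessian measures can be computed from the $p_i$ and $Q_i$ (Proposition \ref{p:strat}).

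Let $T_x$ be the orthogonal complement of $\partial w(x)-\partial w(x)$. This space has dimension $n-k$ on $S_k$ and plays the role of the tangent space to the stratum. We measure the second derivatives along it by
$$
\kappa_w(x):=\inf\Big\{\lambda\ge0:\ w(x+h)\ge w(x)+p\cdot h-\tfrac\lambda2|h|^2\ \text{ for all }h\in T_x,\ |h|\le1\Big\}\in[0,\infty],
$$
where the choice of $p\in\partial w(x)$ is irrelevant. We write $\Sym_n^+$ for the open cone of positive definite symmetric matrices.

\begin{teo}\label{t:main}
Let $H:\R^n\to\R$ be convex, let $u_0$ be Lipschitz and let $t>0$. For $A\in\Sym_n^+$, let $u^A$ be the viscosity solution of \eqref{e:HJ} with Hamiltonian $H(p)+\frac12Ap\cdot p$. Then:
\begin{itemize}
\item[(i)] $u^A_t$ is stratified for almost every $A$;
\item[(ii)] for every compact $\mathcal A\subset\Sym_n^+$ and all $R,\lambda>0$,
\begin{equation}\label{e:weak}
\int_{\mathcal A}\gamma_{u^A_t}\big(\{x:\ |x|\le R,\ \kappa_{u^A_t}(x)>\lambda\}\big)\,dA\ \le\ \frac C\lambda,
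\end{equation}
where $C$ depends only on $n,t,R,\mathcal A$ and $\Lip(u_0)$.
\end{itemize}
In particular, for almost every $A$, the function $u^A_t$ is stratified for almost every $t$.
\end{teo}

The function $H$ need not be differentiable, and the power of $\lambda$ in \eqref{e:weak} is optimal. The theorem covers almost every small quadratic perturbation of a Hamiltonian satisfying \eqref{e:convex}. One can also keep the equation and perturb the datum, in a finite-dimensional space which depends only on $n$.

\begin{teo}\label{t:data}
Assume \eqref{e:convex}. Let $u_0:\R^n\to\R\cup\{+\infty\}$ be lower semicontinuous and not identically $+\infty$, with $\liminf_{|y|\to\infty}u_0(y)/|y|^2\ge0$. Let $V_n$ be the space of functions $e^{-|y|^2}q(y)$, where $q$ is a polynomial of degree at most $2n+2$. Then, for every $t>0$ and almost every $\ph\in V_n$, the Hopf--Lax solution with datum $u_0+\ph$ is stratified at time $t$. Moreover, $\Ha^{n-k}$-a.e.\ point of $S_k$ is reached by exactly $k+1$ minimizing characteristics.
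\end{teo}

\begin{cor}\label{c:dist}
Let $K\subset\R^n$ be any nonempty closed set. For almost every $g\in GL(n)$ the function $\dist(\cdot,gK)^2$ is stratified, and $\Ha^{n-k}$-a.e.\ point of its stratum $S_k$ has exactly $k+1$ nearest points in $gK$.
\end{cor}

We claim no novelty for the question \eqref{e:integer}, nor for its negative answer for a fixed equation. As we recall it, the question arose in connection with \cite{bdr} (the surveys \cite{bia,del} discuss this circle of problems), and a counterexample is given in Tonon's thesis \cite{ton}, which we have not been able to consult. For general semiconcave functions, the Hessian measure of order $k$ is known explicitly on the single stratum $S_k$; see Colesanti and Hug \cite{ch}. We know of no earlier result which excludes the intermediate parts of the higher minors for rough data.

The argument of \cite{bdr} exploits the fact that a characteristic stops being optimal at only one time. On a singular stratum time cannot play this role. We replace it by a direction in the space of perturbations which depends on the point and leaves all the minimizers at that point in place. The key observation is that motion in these directions expands Lebesgue measure. This is a quantitative relative of Larman's theorem that the relative boundaries of the faces of a convex body form a null set \cite{lar}; see also Caravenna and Daneri \cite{cd}. The use of concavity in a parameter to limit the number of minimizers is borrowed from Aubry--Mather theory, see Bernard and Contreras \cite{bc}.

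\section{Preliminaries: semiconcave functions and their minors}

\subsection{The graph of the superdifferential}
Throughout this section $w:\R^n\to\R$ is $\Lambda$-semiconcave, that is, $w-\frac\Lambda2|\cdot|^2$ is concave, and $0<r<1/\Lambda$. We denote Lebesgue measure by $|\cdot|$.

For $z\in\R^n$, let $x_r(z)$ be the unique maximum point of $w(x)-|x-z|^2/(2r)$. It is characterized by $z\in x-r\partial w(x)$. The map $z\mapsto(x_r(z),(x_r(z)-z)/r)$ is Minty's parametrization of the graph of $\partial w$. It is bi-Lipschitz, with constants depending only on $r$ and $\Lambda$ (see \cite{aa}). Therefore
\begin{equation}\label{e:minty}
C^{-1}|x_r^{-1}(E)|\le\gamma_w(E)\le C|x_r^{-1}(E)| .
\end{equation}
The minors of $D^2w$ are the measures obtained by integrating the $n$-forms $dx_I\wedge dp_J$ over the oriented graph \cite{aa}. Their total variations are bounded by $\gamma_w$, and those of order one are, up to sign, the entries of $D^2w$.

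Since $S_k$ is countably rectifiable, the coarea formula \cite[3.2.22]{fed} gives, for Borel $E\subset S_k$ and Borel $g\ge0$,
\begin{equation}\label{e:coarea}
\int_{x_r^{-1}(E)}g\;J_{n-k}x_r\,dz=r^k\int_E\int_{\partial w(x)}g(x-rp)\,d\Ha^k(p)\,d\Ha^{n-k}(x).
\end{equation}
Here $J_{n-k}x_r$ is the product of the $n-k$ largest singular values of $Dx_r$, and $J_0x_r=1$.

\begin{lem}\label{l:rank}
If $x_r$ is differentiable at $z$, $x=x_r(z)\in S_k$ and $\kappa_w(x)<\infty$, then $J_{n-k}x_r(z)>0$. Consequently, every $\Ha^{n-k}$-null subset of $S_k\cap\{\kappa_w<\infty\}$ is $\gamma_w$-null.
\end{lem}

\begin{proof}
Put $\tilde w=\frac\Lambda2|\cdot|^2-w$ and $q=\Lambda x-(x-z)/r$. Then $q$ is a subgradient of the convex function $\tilde w$ at $x$, and
$$
\tilde w(x+h)\le\tilde w(x)+q\cdot h+C|h|^2\qquad\text{for }h\in T_x,\ |h|\le1 .
$$
If $(x',q')$ corresponds in the same way to $z'$, two subgradient inequalities give
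$$
\tilde w(x+h)\ge\tilde w(x)+q\cdot(x'-x)+q'\cdot(x+h-x').
$$
Hence $(q'-q)\cdot h-C|h|^2\le(q'-q)\cdot(x'-x)$.

Take $z'=z+\eps\zeta$ with $\zeta\in\ker Dx_r(z)$, and $h=\eps e$ with $e\in T_x$. Then $x'-x=o(\eps)$ and $q'-q=\eps\zeta/r+o(\eps)$. Letting $\eps\downarrow0$ we find $\zeta\cdot e\le Cr|e|^2$ for all $e\in T_x$, so that $\zeta\perp T_x$. Thus the kernel has dimension at most $k$. The last assertion follows from \eqref{e:coarea} and \eqref{e:minty}.
\end{proof}

\subsection{Stratified functions}
At a simple point, $\partial w(x)$ is the simplex with vertices $p_i$, and $\kappa_w(x)<\infty$. The matrix $Q_i$ is determined by $w$ on the open cone where $p_i\cdot h<p_j\cdot h$ for all $j\ne i$. For $p=\sum\theta_ip_i\in\partial w(x)$, we let $Q(x,p)$ be the symmetric operator on $T_x$ obtained by restricting the quadratic form $\sum\theta_iQ_i$ to $T_x$. Determinants on the zero space are equal to $1$.

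The set of simple points is a finite-to-one projection of the Borel set of those $(x,p_i,Q_i)$ which satisfy \eqref{e:simple}. It is therefore Borel. The same holds jointly in the parameters when $w$ depends continuously on parameters, and this justifies our uses of Fubini's theorem.

\begin{prop}\label{p:strat}
Let $w$ be stratified. Then $\gamma_w\res S_k$ and $\Ha^{n-k}\res S_k$ have the same null sets. In particular, $\Ha^{n-k}$-a.e.\ point of $S_k$ is simple, every minor of $D^2w$ has the form \eqref{e:integer}, and $Dw\in SBV_{loc}$. Moreover, for every Borel set $E$,
\begin{equation}\label{e:steiner}
|(Id-r\partial w)(E)|=\sum_{k=0}^nr^k\int_{E\cap S_k}\int_{\partial w(x)}\det\big(Id-rQ(x,p)\big)\,d\Ha^k(p)\,d\Ha^{n-k}(x).
\end{equation}
\end{prop}

The coefficients of the polynomial \eqref{e:steiner} are, up to sign, the Hessian measures of $w$. The leading one gives
$$
\det D^2w=\sum_{k=0}^n(-1)^k\Big(\int_{\partial w(x)}\det Q(x,p)\,d\Ha^k(p)\Big)\,\Ha^{n-k}\res S_k .
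$$

\begin{proof}
Lemma \ref{l:rank} shows that $\gamma_w\res S_k\ll\Ha^{n-k}\res S_k$. The converse follows from \eqref{e:coarea} with $g=1$. The Radon--Nikodym theorem then yields \eqref{e:integer}. The Cantor part of $D^2w$ is concentrated on a Lebesgue null subset of $S_0$, so it vanishes.

By Lemma \ref{l:rank}, $J_{n-k}x_r>0$ a.e.\ on $x_r^{-1}(S_k)$, and we can take $g=1/J_{n-k}x_r$ in \eqref{e:coarea}. To obtain \eqref{e:steiner} it then suffices to prove
\begin{equation}\label{e:jac}
J_{n-k}x_r(z)=\det(Id-rQ)^{-1},\qquad Q:=Q(x,p),
\end{equation}
whenever $x$ is simple, $p=\sum\theta_ip_i$ with all $\theta_i>0$, and $x_r$ is differentiable at $z=x-rp$. Set
$$
\rho(h):=w(x)+p\cdot h-w(x+h)=\max_i\big\{(p-p_i)\cdot h-\tfrac12Q_ih\cdot h\big\}+o(|h|^2).
$$
Fix $\zeta\in\R^n$ and let $a=Dx_r(z)\zeta$. The vector $h_\eps=x_r(z+\eps\zeta)-x=\eps a+o(\eps)$ minimizes $\frac12|h|^2-\eps\zeta\cdot h+r\rho(h)$. Comparison with $h=0$ gives $\rho(h_\eps)\le C\eps^2$, whence $(p-p_i)\cdot a\le0$ for every $i$. The average of these numbers with weights $\theta_i$ is zero, so they all vanish and $a\in T_x$. Bounding the maximum from below by the same average, we get
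$$
\rho(h_\eps)\ge-\tfrac12\eps^2Qa\cdot a+o(\eps^2).
$$
Given $b\in T_x$, affine independence provides $b'$ such that $(p-p_i)\cdot b'-\frac12Q_ib\cdot b$ does not depend on $i$. Its value must be $-\frac12Qb\cdot b$, and so
$$
\rho(\eps b+\eps^2b')=-\tfrac12\eps^2Qb\cdot b+o(\eps^2).
$$
It follows that $a$ minimizes $\frac12(Id-rQ)b\cdot b-\zeta\cdot b$ over $b\in T_x$. Since $\zeta$ is arbitrary, $Id-rQ$ is positive definite, and $Dx_r(z)$ is the orthogonal projection onto $T_x$ followed by $(Id-rQ)^{-1}$. This proves \eqref{e:jac}.
\end{proof}

\begin{re}\label{r:affine}
Let $\hat w(x)=a\,w(Bx+b)+q(x)$, with $a>0$, $B$ invertible and $q$ a polynomial of degree at most two. The graphs of $\partial\hat w$ and $\partial w$ differ by an affine isomorphism of $\R^{2n}$. The map $x\mapsto Bx+b$ matches the strata and the simple points, and $B$ matches the spaces $T_x$. In particular, $\hat w$ is stratified if and only if $w$ is.
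\end{re}

\section{Hamilton--Jacobi equations}

For a convex superlinear Hamiltonian with Legendre transform $L$ and a Lipschitz datum, the viscosity solution of \eqref{e:HJ} is given by the Hopf--Lax formula
\begin{equation}\label{e:HL}
u_t(x)=\min_y\Big\{u_0(y)+tL\Big(\frac{x-y}t\Big)\Big\},
\end{equation}
see \cite{be,cs}. For the more general data of Theorem \ref{t:data} we take \eqref{e:HL} as the definition. The minimum points are the feet of the minimizing characteristics. If $H$ satisfies \eqref{e:convex}, so does $tL(\cdot/t)$, with another constant.

We shall use the following standard description of marginal functions. It is \cite[Theorem 3.4.4]{cs}, applied with a compact part of the epigraph of $g$ as the set of parameters.

\begin{prop}\label{p:marginal}
Let $L$ satisfy \eqref{e:convex}. Let $g:\R^n\to\R\cup\{+\infty\}$ be lower semicontinuous and not identically $+\infty$. Assume that $g(y)+L(x-y)\to+\infty$ as $|y|\to\infty$, locally uniformly in $x$. Then $w(x)=\min_y\{g(y)+L(x-y)\}$ is $\Lambda$-semiconcave, and $\partial w(x)$ is the convex hull of the vectors $DL(x-y)$, where $y$ ranges over the minimum points.
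\end{prop}

The Legendre transform turns sums into inf-convolutions, so that Hopf--Lax semigroups commute (compare \cite{lr}). In the setting of Theorem \ref{t:main} this gives
\begin{equation}\label{e:split}
u^A_t(x)=v_B(x):=\min_y\Big\{v(y)+\tfrac12B(x-y)\cdot(x-y)\Big\},\qquad B=(tA)^{-1},
\end{equation}
where $v(y)=\inf_q\{u_0(y-tq)+tH^*(q)\}$ does not depend on $A$. The function $v$ is finite because $H^*$ is superlinear. Both $v$ and $v_B$ have Lipschitz constant at most $\Lip(u_0)$.

\section{Proof of the main Theorems}

\subsection{Preliminary remarks}\label{ss:setting}
We treat the two theorems together. Let $v$ satisfy the assumptions made on $u_0$ in Theorem \ref{t:data}, and let $L$ satisfy \eqref{e:convex}. Given a smooth map $m=(m_1,\dots,m_d):\R^n\to\R^d$, let $V$ be the span of the products $m_im_j$. We fix a Euclidean structure on $V$ and put $N=\dim V$. We consider two choices of $L$, $m$ and of an open convex set $O\subset V$:
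\begin{itemize}
\item[(Q)] $L(q)=\frac12|q|^2$ and $m(y)=(1,y)$. Here $V$ consists of the polynomials of degree at most two, and $O=\{\ph:D^2\ph>-Id\}$.
\item[(P)] $L$ is arbitrary and $m(y)=(e^{-|y|^2/2}y^\alpha)_{|\alpha|\le n+1}$. Here $O=V=V_n$.
\end{itemize}
For $\ph\in O$ set
$$
f(x,y,\ph):=v(y)+\ph(y)+L(x-y),\qquad w_\ph(x):=\min_yf(x,y,\ph).
$$
Let $Y(x,\ph)$ be the set of minimum points. We call $P(x,y):=DL(x-y)$ the \emph{momentum} of $y$; distinct points have distinct momenta.

As $|y|\to\infty$ we have $f\to+\infty$, locally uniformly in $(x,\ph)\in\R^n\times O$. Hence Proposition \ref{p:marginal} applies, $w_\ph(x)$ is continuous in $(x,\ph)$, and $Y$ is locally bounded with closed graph.

\begin{teo}\label{t:general}
In both cases, for almost every $\ph\in O$, the function $w_\ph$ is stratified and $Y(x,\ph)$ has exactly $k+1$ elements for $\Ha^{n-k}$-a.e.\ $x\in S_k$.
\end{teo}

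The proof uses two properties of $m$. Suppose that $y_0,\dots,y_k$ have affinely independent momenta $p_i=P(x,y_i)$, and let $\Pi$ be the orthogonal projection of $\R^d$ onto $\{m(y_0),\dots,m(y_k)\}^\perp$.
\begin{itemize}
\item[(M1)] There are $\ell_0,\dots,\ell_k$ in the span of the $m_j$ with $\ell_i(y_j)=\delta_{ij}$.
\item[(M2)] For $y$ in any bounded set,
$$
\dist\big(P(x,y),\aff\{p_0,\dots,p_k\}\big)\le C_0|\Pi m(y)|,
$$
where $C_0$ depends on the set and on the $y_i$. In case (Q) this holds for all $y$, with $C_0^2=1+|y_0|^2$.
\end{itemize}
Property (M1) is given by barycentric coordinates in case (Q), and by Lagrange interpolation in case (P).

For (M2), note that $|a\cdot m(y)|\le|a||\Pi m(y)|$ whenever the function $a\cdot m$ vanishes at all the $y_i$. In case (Q), apply this to $y'\mapsto e\cdot(y'-y_0)$, where $e$ is any unit vector normal to $\aff\{y_0,\dots,y_k\}$. In case (P), for $y$ different from the $y_i$, apply it to
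$$
y'\mapsto e^{-|y'|^2/2}\prod_{i=0}^k\frac{y-y_i}{|y-y_i|}\cdot(y'-y_i).
$$
This bounds $\prod_i|y-y_i|$, and hence $\min_i|y-y_i|$, by a multiple of $|\Pi m(y)|$. Since $P$ is Lipschitz, (M2) follows.

\subsection{A function depending on the perturbation}
Fix $r=1/(2\Lambda)$, and write $x_r(z,\ph)$ for the map $x_r$ associated with $w_\ph$. For $z\in\R^n$ define
$$
F_z(\ph):=\max_x\Big\{w_\ph(x)-\frac{|x-z|^2}{2r}\Big\},\qquad\ph\in O.
$$
The expression in braces is an infimum of functions which are jointly concave in $(x,\ph)$. Thus $F_z$ is concave.

Let $\iota:\Sym_d\to V$ be the map $\iota(B)=Bm\cdot m$, and let $\iota^*$ be its adjoint, the symmetric matrices being given the trace inner product. If $B\ge0$, then $O+\iota(B)\subset O$ and
\begin{equation}\label{e:mono}
F_z(\ph+\iota(B))\ge F_z(\ph).
\end{equation}
At a point $\ph$ where $F_z$ is differentiable, the matrix $M:=\iota^*DF_z(\ph)$ is therefore positive semidefinite. Let $\Pi$ be the orthogonal projection onto $\ker M$, and put
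$$
\psi_\ph:=\iota(\Pi)=|\Pi m|^2\in V.
$$
We shall see that $F_z$ is constant on the half-line from $\ph$ in the direction $\psi_\ph$. The good perturbations are those for which this half-line can be prolonged backwards. For $s>0$, let $\G_s(z)$ be the set of differentiability points $\ph$ of $F_z$ such that
$$
\ph-s\psi_\ph\in O\qquad\text{and}\qquad F_z(\ph-s\psi_\ph)=F_z(\ph).
$$
The set $\{(z,\ph):\ph\in\G_s(z)\}$ is Borel. Finally, let $\Sigma_k$ be the set of pairs $(x,\ph)$ such that $Y(x,\ph)$ consists of $k+1$ points with affinely independent momenta. For such a pair, $x$ lies in the stratum $S_k$ of $w_\ph$.

Everything will follow from three lemmas.

\begin{lem}\label{l:measure}
For every closed cube $\mathcal C\subset O$ there is a constant $C$, depending only on $\mathcal C$ and $\iota$, such that
$$
|\mathcal C\setminus\G_s(z)|\le Cs\qquad\text{for all }z\in\R^n,\ s>0 .
$$
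\end{lem}

\begin{lem}\label{l:good}
Let $\ph\in\G_s(z)$ and $x=x_r(z,\ph)$. Then $(x,\ph)\in\Sigma_k$ for some $k$, and $\kappa_{w_\ph}(x)<\infty$. In case (Q), for $y_0\in Y(x,\ph)$ and $p\in\partial w_\ph(x)$,
\begin{equation}\label{e:tang}
w_\ph(x+h)\ge w_\ph(x)+p\cdot h-\frac{1+|y_0|^2}{4s}|h|^2\qquad\text{for all }h\in T_x .
\end{equation}
\end{lem}

\begin{lem}\label{l:simple}
For almost every $\ph\in O$ and every $k$, $\Ha^{n-k}$-a.e.\ $x$ with $(x,\ph)\in\Sigma_k$ is a simple point of $w_\ph$.
\end{lem}

The first is proved in Section \ref{s:est}, and the other two in Section \ref{s:lemmas}.

\subsection{Proof of Theorem \ref{t:general}}
By Lemma \ref{l:measure}, for each $z$ almost every $\ph$ lies in $\bigcup_j\G_{1/j}(z)$. By Fubini's theorem, almost every $\ph$ has this property for almost every $z$. Fix such a $\ph$ which also satisfies the conclusion of Lemma \ref{l:simple}.

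By \eqref{e:minty} and Lemma \ref{l:good}, $\gamma_{w_\ph}$ is concentrated on the union of the sets
$$
E_k=\{x:(x,\ph)\in\Sigma_k,\ \kappa_{w_\ph}(x)<\infty\}\subset S_k .
$$
The points of $E_k$ which are not simple form an $\Ha^{n-k}$-null set. This set is $\gamma_{w_\ph}$-null by Lemma \ref{l:rank}, so $w_\ph$ is stratified. Proposition \ref{p:strat} then gives $\Ha^{n-k}(S_k\setminus E_k)=0$. \qed

\subsection{Proof of Theorems \ref{t:main} and \ref{t:data}}
Theorem \ref{t:data} is case (P) of Theorem \ref{t:general}, with $v=u_0$ and with $tL(\cdot/t)$ in place of $L$.

In case (Q), write the elements of $O$ as $\ph(y)=\frac12(B-Id)y\cdot y+b\cdot y+c$, with $B\in\Sym_n^+$. The function $v_B$ in \eqref{e:split} satisfies
\begin{equation}\label{e:change}
v_B(x)=w_\ph(Bx+b)+\tfrac12Bx\cdot x-\tfrac12|Bx+b|^2-c,
\end{equation}
and its minimum points form the set $Y(Bx+b,\ph)$. By Remark \ref{r:affine}, the conclusions of Theorem \ref{t:general} hold for $v_B$ for almost every $B$. Since $A\mapsto(tA)^{-1}$ is a diffeomorphism of $\Sym_n^+$, this proves Theorem \ref{t:main}(i). The last assertion of that theorem follows by Fubini.

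We turn to (ii). All constants below depend only on $n,t,R,\mathcal A$ and $\Lip(u_0)$. Let $A\in\mathcal A$ and $|b|,|c|\le1$. Then $\ph$ ranges over a compact subset of $O$, which we cover by finitely many closed cubes contained in $O$.

Let $|x|\le R$ and $y\in Y(Bx+b,\ph)$. The vector $B(x-y)$ belongs to $\partial v_B(x)$, so its length is at most $\Lip(u_0)$, and $|y|\le C$. Hence $\partial w_\ph(Bx+b)$ is uniformly bounded, and every $z$ with $x_r(z,\ph)=Bx+b$ satisfies $|z|\le R'$ for a constant $R'$. If $\ph\in\G_s(z)$ for one such $z$ and some $s\le1$, then \eqref{e:tang} and \eqref{e:change} give $\kappa_{v_B}(x)\le C_1/s$.

For $\lambda\ge C_1$ choose $s=C_1/\lambda$. By \eqref{e:minty} and Remark \ref{r:affine},
$$
\gamma_{v_B}\big(\{|x|\le R,\ \kappa_{v_B}>\lambda\}\big)\le C\,\big|\{z:\ |z|\le R',\ \ph\notin\G_s(z)\}\big| .
$$
We integrate in $(A,b,c)$ and apply Fubini's theorem and Lemma \ref{l:measure}. This gives \eqref{e:weak}. For $\lambda<C_1$ it suffices to note that $\gamma_{v_B}(\{|x|\le R\})\le C$. \qed

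\subsection{Consequences}
To prove Corollary \ref{c:dist}, let $v=0$ on $K$ and $v=+\infty$ elsewhere. The argument following \eqref{e:change} applies to this $v$, and $\dist(gx,gK)^2=2v_{g^Tg}(x)$. The map $g\mapsto g^Tg$ is a submersion, so the preimage of a null set is null. We conclude by Remark \ref{r:affine}.

\begin{re}
Theorem \ref{t:data} says that its conclusion is prevalent, in the sense of \cite{hsy}, for instance among bounded Lipschitz data. The conclusion also holds almost surely for any continuous Gaussian field $u_0$ of subquadratic growth whose Cameron--Martin space contains $V_n$. Indeed, such a field is the sum of a nondegenerate Gaussian vector in $V_n$ and an independent field.

For $H(p)=\frac12|p|^2$, the measure $E\mapsto|(Id-t\partial u_t)(E)|$ is the mass distribution in the Monge--Amp\`ere form of the adhesion model of cosmology \cite{vdfn}. (It may differ from the mass transported by the flow \cite{lp}.) It is bounded by a multiple of $\gamma_{u_t}$. For these random data it thus has the form \eqref{e:integer}: in $\R^3$, the mass has densities on voids, walls, filaments and nodes, and no other part.
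\end{re}

\section{Estimates}\label{s:est}

In this section we prove Lemma \ref{l:measure}. We fix $z$, write $F=F_z$, and let $\mathcal D$ be the set of differentiability points of $F$. We use only that $F$ is concave and satisfies \eqref{e:mono}. Consider the map
$$
\Theta_s:\mathcal D\to O,\qquad\Theta_s(\ph):=\ph+s\psi_\ph .
$$

\subsection{Injectivity}
We have $DF(\ph)\cdot\psi_\ph=\operatorname{tr}(M\Pi)=0$. Concavity gives $F(\Theta_s\ph)\le F(\ph)$, and \eqref{e:mono} gives the opposite inequality. Thus the affine function which touches $F$ from above at $\ph$ also touches it at $\Theta_s\ph$.

Suppose that $\hat\ph=\Theta_s\ph$ belongs to $\mathcal D$. Then $DF(\hat\ph)=DF(\ph)$, so $\psi_{\hat\ph}=\psi_\ph$ and $\ph=\hat\ph-s\psi_{\hat\ph}$. This shows that
\begin{equation}\label{e:inj}
\Theta_s(\mathcal D)\cap\mathcal D\subset\G_s(z),\quad\text{and each point of $\mathcal D$ has at most one preimage.}
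\end{equation}

\subsection{Expansion}
By Alexandrov's theorem there is a Borel set $\mathcal D'\subset\mathcal D$, of full measure in $O$, at whose points $DF|_{\mathcal D}$ is differentiable, with a symmetric differential $D^2F\le0$. We split $\mathcal D'$ into the sets $\mathcal D'_j$ on which $M$ has rank $j$.

On the manifold of positive semidefinite matrices of rank $j$, the projection $\Pi$ is a smooth function of $M$. Let $M^+\ge0$ be the pseudoinverse of $M$. Differentiating $\Pi M=0$ and $\Pi^2=\Pi$ along a curve in this manifold gives
$$
\dot\Pi(Id-\Pi)=-\Pi\dot MM^+,\qquad\dot\Pi=\dot\Pi(Id-\Pi)+(Id-\Pi)\dot\Pi .
$$
Hence $\dot\Pi=-R_M(\dot M)$, where
$$
R_M(X):=\Pi XM^++M^+X\Pi,\qquad X\in\Sym_d .
$$
The operator $R_M$ is symmetric and nonnegative on $\Sym_d$, because
$$
\operatorname{tr}\big(R_M(X)X'\big)=2\operatorname{tr}\Big[\big((M^+)^{1/2}X\Pi\big)\big((M^+)^{1/2}X'\Pi\big)^T\Big].
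$$
The restriction of $\Theta_s$ to $\mathcal D'_j$ is therefore differentiable at each point of that set, with
$$
D\Theta_s=Id+s\,(\iota R_M\iota^*)(-D^2F).
$$
A product of two nonnegative symmetric operators has real nonnegative eigenvalues. Consequently
\begin{equation}\label{e:expand}
\det D\Theta_s\ge1 .
\end{equation}
Being differentiable, $\Theta_s|_{\mathcal D'_j}$ is Lipschitz on each of countably many Borel sets which cover $\mathcal D'_j$, so the area formula applies. By \eqref{e:inj} and \eqref{e:expand}, every Borel set $E\subset\mathcal D'$ satisfies
\begin{equation}\label{e:area}
|E|\le\int_E\det D\Theta_s=\int_O\#\big(E\cap\Theta_s^{-1}(\hat\ph)\big)\,d\hat\ph=|\Theta_s(E)| .
\end{equation}

\subsection{Proof of Lemma \ref{l:measure}}
There is $c_0$, depending only on $\iota$, such that $|\psi_\ph|\le c_0$. Let $E$ consist of the points of $\mathcal D'\cap\mathcal C$ at distance greater than $c_0s$ from the boundary of $\mathcal C$. Then $\Theta_s(E)\subset\mathcal C$, and \eqref{e:inj} and \eqref{e:area} give
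$$
|\mathcal C\cap\G_s(z)|\ge|\Theta_s(E)|\ge|E|\ge|\mathcal C|-Cs .
$$
This is the claim. \qed

\section{Proofs of Lemma \ref{l:good} and Lemma \ref{l:simple}}\label{s:lemmas}

\subsection{Proof of Lemma \ref{l:good}}
Let $p=(x-z)/r\in\partial w_\ph(x)$. Consider any representation of $p$ as a finite convex combination
\begin{equation}\label{e:rep}
p=\sum_i\theta_iP(x,y_i),\qquad y_i\in Y(x,\ph).
\end{equation}
For $\hat\ph\in O$, the function $x'\mapsto\sum\theta_if(x',y_i,\hat\ph)-|x'-z|^2/(2r)$ is concave and has a critical point at $x$. It lies above $w_{\hat\ph}(x')-|x'-z|^2/(2r)$. Taking maxima we find
$$
F_z(\hat\ph)\le F_z(\ph)+\sum_i\theta_i(\hat\ph-\ph)(y_i).
$$
Since $F_z$ is differentiable at $\ph$, \emph{every} representation \eqref{e:rep} satisfies
\begin{equation}\label{e:moments}
DF_z(\ph)\cdot\chi=\sum_i\theta_i\chi(y_i)\qquad\text{for all }\chi\in V .
\end{equation}

By Proposition \ref{p:marginal} and Carath\'eodory's theorem, we can choose a representation in which $\theta_0,\dots,\theta_k>0$ and the momenta $p_i=P(x,y_i)$ are affinely independent. Then $M=\sum\theta_i\,m(y_i)\otimes m(y_i)$, so the projection $\Pi$ onto $\ker M$ is the one appearing in (M2).

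Let $\ph^-=\ph-s\psi_\ph$. We have $w_{\ph^-}\le w_\ph$ and $F_z(\ph^-)=F_z(\ph)$. Hence the maximum point defining $F_z(\ph^-)$ is also a maximum point for $F_z(\ph)$. It must be $x$, and $w_{\ph^-}(x)=w_\ph(x)$. This means that
\begin{equation}\label{e:growth}
f(x,y,\ph)\ge w_\ph(x)+s|\Pi m(y)|^2\qquad\text{for all }y\in\R^n .
\end{equation}

Let $y\in Y(x,\ph)$. By \eqref{e:growth} and (M2), $P(x,y)=\sum\alpha_ip_i$ with $\sum\alpha_i=1$. For small $\eps>0$, the weights $\theta_i-\eps\alpha_i$ at $y_i$ and $\eps$ at $y$ give another representation \eqref{e:rep}. By \eqref{e:moments}, $\chi(y)=\sum\alpha_i\chi(y_i)$ for all $\chi\in V$. We apply this to the products $\ell_i\ell_j$ of the functions in (M1):
$$
\ell_i(y)^2=\alpha_i,\qquad\ell_i(y)\ell_j(y)=0\quad(i\ne j).
$$
So only one $\alpha_i$ is nonzero. For this index $P(x,y)=p_i$, and therefore $y=y_i$. We have shown that $(x,\ph)\in\Sigma_k$.

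Finally, let $h\in T_x$ with $|h|\le1$, and let $y\in Y(x+h,\ph)$. Such points $y$ form a bounded set. Put $\delta=\dist(P(x,y),\aff\{p_0,\dots,p_k\})$. Since $h\in T_x$, we have $P(x,y)\cdot h\ge p\cdot h-\delta|h|$. The convexity of $L$, \eqref{e:growth} and (M2) now give
\begin{align*}
w_\ph(x+h)&\ge f(x,y,\ph)+P(x,y)\cdot h\\
&\ge w_\ph(x)+p\cdot h+\frac{s\delta^2}{C_0^2}-\delta|h|\ \ge\ w_\ph(x)+p\cdot h-\frac{C_0^2}{4s}|h|^2 .
\end{align*}
Thus $\kappa_{w_\ph}(x)<\infty$. In case (Q) the restriction $|h|\le1$ is not needed, and we obtain \eqref{e:tang}. \qed

\subsection{Proof of Lemma \ref{l:simple}}
We prove that
\begin{equation}\label{e:null}
\Ha^{n+N-k}\big(\{(x,\ph)\in\Sigma_k:\ x\text{ is not simple for }w_\ph\}\big)=0 .
\end{equation}
The lemma then follows from Eilenberg's inequality \cite[2.10.25]{fed}, applied to the projection $(x,\ph)\mapsto\ph$.

\medskip\noindent\emph{Step 1. Lipschitz labels for the characteristics.}
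Let $U$ be a closed ball with rational center and radius, and let $j\in\mathbb N$. Denote by $\mathcal N_{U,j}$ the set of pairs $(y,q)\in U\times\R^n$ such that $v(y)<\infty$ and
$$
v(y')\ge v(y)+q\cdot(y'-y)-\tfrac j2|y'-y|^2\qquad\text{for all }y'\in U .
$$
We give such a pair the \emph{label} $\xi=q+(j+1)y$. Two pairs satisfy $(q'-q)\cdot(y'-y)\ge-j|y'-y|^2$, so that $|y'-y|\le|\xi'-\xi|$. Extend $\xi\mapsto y$ to a Lipschitz map $\mathsf y:\R^n\to\R^n$, and define
$$
X(\xi,\ph):=\mathsf y(\xi)+(DL)^{-1}\Big(\xi-(j+1)\mathsf y(\xi)+D\ph(\mathsf y(\xi))\Big).
$$
This map is locally Lipschitz.

Suppose that $y$ minimizes $f(x,\cdot,\ph)$ over $U$, with a finite value, and that $j\ge\Lambda+\sup_U|D^2\ph|$. By Taylor's formula, $(y,P(x,y)-D\ph(y))\in\mathcal N_{U,j}$. The label $\xi$ of this pair, which we call the label of $y$, is a continuous function of $(x,y,\ph)$ and satisfies
\begin{equation}\label{e:label}
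y=\mathsf y(\xi),\qquad x=X(\xi,\ph).
\end{equation}
If $\mathsf y$ is differentiable at $\xi$, so is $X(\cdot,\ph)$. We say that $(\xi,\ph)$ is \emph{regular} if $\mathsf y$ is differentiable at $\xi$ and $D_\xi X(\xi,\ph)$ is invertible.

\medskip\noindent\emph{Step 2. Regular labels give simple points.}
Let $(x,\ph)\in\Sigma_k$ and $Y(x,\ph)=\{y_0,\dots,y_k\}$. Choose disjoint rational balls $U_i$ with $y_i$ in the interior of $U_i$, and choose $j$ large. Let $\xi_i$ be the label of $y_i$ relative to $(U_i,j)$. We claim that $x$ is simple if all the $(\xi_i,\ph)$ are regular.

Put $w^i(x')=\min_{U_i}f(x',\cdot,\ph)$. Near $x$ we have $w_\ph=\min_iw^i$. Let $y'$ be any minimum point for $w^i(x')$, and let $\xi'$ be its label. As $x'\to x$ we have $y'\to y_i$, and hence $\xi'\to\xi_i$. By \eqref{e:label},
$$
x'-x=D_\xi X(\xi_i,\ph)(\xi'-\xi_i)+o(|\xi'-\xi_i|).
$$
The matrix is invertible. So $\xi'-\xi_i$, and then $y'-y_i$, are fixed linear functions of $x'-x$ up to errors $o(|x'-x|)$. Thus there is a matrix $Q_i$ with
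$$
P(x',y')=p_i+Q_i(x'-x)+o(|x'-x|),\qquad p_i=P(x,y_i).
$$
Wherever the Lipschitz function $\tau\mapsto w^i(x+\tau h)$ is differentiable, its derivative is $P(x+\tau h,y')\cdot h$ for a corresponding minimum point $y'$. Integrating, we obtain
$$
w^i(x+h)=w_\ph(x)+p_i\cdot h+\tfrac12Q_ih\cdot h+o(|h|^2).
$$
We may replace $Q_i$ by its symmetric part, and \eqref{e:simple} follows.

\medskip\noindent\emph{Step 3. Irregular labels are negligible.}
Fix $(U,j)$. Let $Z$ be the set of tuples $(x,\ph,y_0,\dots,y_k)$ with the following properties:
\begin{itemize}
\item $(x,\ph)\in\Sigma_k$ and $Y(x,\ph)=\{y_0,\dots,y_k\}$;
\item $y_0\in U$ and $j\ge\Lambda+\sup_U|D^2\ph|$;
\item $(\xi,\ph)$ is not regular, where $\xi$ is the label of $y_0$.
\end{itemize}
By Step 2, the set in \eqref{e:null} is covered by the projections of countably many sets $Z$ to the variables $(x,\ph)$. By Lindel\"of's property, it suffices to show that the projection of a small relative neighborhood of any given $(\bar x,\bar\ph,\bar y_0,\dots,\bar y_k)\in Z$ is $\Ha^{n+N-k}$-null.

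Take the functions $\ell_i$ of (M1) for the points $\bar y_i$, and set $\chi_i=\ell_i^2\in V$ for $1\le i\le k$. Then
\begin{equation}\label{e:chi}
\chi_i(\bar y_l)=\delta_{il}\quad(0\le l\le k),\qquad D\chi_i(\bar y_0)=0 .
\end{equation}
Choose a complement $V'$ of their span, and write $\ph=\sum\beta_i\chi_i+\sigma$ with $\sigma\in V'$. We will show that $(\xi,\sigma)$ determines $(x,\ph)$ on the neighborhood.

Consider two tuples in the neighborhood, and denote increments from the first to the second by $\Delta$. Below, $\omega$ denotes constants which tend to zero with the size of the neighborhood. Minimality gives, for every $i$,
\begin{align*}
f(x+\Delta x,y_i+\Delta y_i,\ph+\Delta\ph)-f(x,y_i+\Delta y_i,\ph)&\le w_{\ph+\Delta\ph}(x+\Delta x)-w_\ph(x)\\
&\le f(x+\Delta x,y_i,\ph+\Delta\ph)-f(x,y_i,\ph).
\end{align*}
The function $v$ cancels in the first and last members. Each of them differs from $P(\bar x,\bar y_i)\cdot\Delta x+(\Delta\ph)(\bar y_i)$ by at most $\omega(|\Delta x|+|\Delta\ph|)$. The middle member does not depend on $i$. Comparing the indices $i$ and $0$ and using \eqref{e:chi}, we get, once $\omega$ is small,
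\begin{equation}\label{e:beta}
|\Delta\beta|\le C(|\Delta x|+|\Delta\sigma|).
\end{equation}
Next, $(DL)^{-1}$ is $\Lambda$-Lipschitz, so the second relation in \eqref{e:chi} yields
$$
|X(\xi+\Delta\xi,\ph+\Delta\ph)-X(\xi+\Delta\xi,\ph)|\le\Lambda\,|D(\Delta\ph)(y_0+\Delta y_0)|\le\omega|\Delta\beta|+C|\Delta\sigma| .
$$
By \eqref{e:label}, it follows that
$$
|\Delta x|\le\omega|\Delta\beta|+C|\Delta\sigma|+|X(\xi+\Delta\xi,\ph)-X(\xi,\ph)| .
$$
We insert \eqref{e:beta} and absorb the small term:
\begin{equation}\label{e:key}
|\Delta x|+|\Delta\ph|\le C\Big(|\Delta\sigma|+|X(\xi+\Delta\xi,\ph)-X(\xi,\ph)|\Big).
\end{equation}

Hence $(x,\ph)=\Psi(\xi,\sigma)$ for a Lipschitz map $\Psi$, defined on the set $W\subset\R^n\times V'$ of the pairs $(\xi,\sigma)$ which occur. The space $\R^n\times V'$ has dimension $n+N-k$. Extend $\Psi$ to a Lipschitz map on all of it.

At almost every $(\xi,\sigma)\in W$, the set $W$ has outer density one, $\Psi$ is differentiable, and $\mathsf y$ is differentiable at $\xi$. Since $(\xi,\ph)$ is not regular, there is then a vector $e\ne0$ with $D_\xi X(\xi,\ph)e=0$. By density, $W$ contains points of the form $(\xi+\eps e,\sigma)+o(\eps)$ as $\eps\downarrow0$. For these points the right-hand side of \eqref{e:key} is $o(\eps)$. Therefore $D\Psi(\xi,\sigma)(e,0)=0$.

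So the Jacobian of $\Psi$ vanishes at almost every point of $W$. The area formula gives $\Ha^{n+N-k}(\Psi(W))=0$, and \eqref{e:null} is proved. \qed

\section{Examples}\label{s:examples}

\subsection{The exceptional set cannot be removed}
Let $n=2$ and $H(p)=\frac12|p|^2$; dummy variables give the same example in every dimension $n\ge2$. Let $K\subset[-\frac12,\frac12]$ be a compact nowhere dense set of positive length. Choose $\beta\in C^\infty(\R)$ such that $\beta''\ge0$ vanishes exactly on $K$. Then $\beta$ is strictly convex. The function
$$
w(x):=\min_{|p|=1}\{p\cdot x+\beta(p_1)\}
$$
is concave and $1$-Lipschitz, and it tends to $-\infty$ at infinity.

At the point $(-\beta'(\tau),0)$, with $|\tau|<1$, the minimum is attained exactly at $p=(\tau,\pm\sqrt{1-\tau^2})$. So the set $E=\{(-\beta'(\tau),0):\tau\in K\}$ lies in $S_1$, and
$$
\Ha^1(E)=\int_K\beta''=0,\qquad|\partial w(E)|=2\int_K\sqrt{1-\tau^2}\,d\tau>0 .
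$$
Thus $\det D^2w$ has a nonzero, nonatomic part on a set of zero length.

For large $|x|$ the minimum point is unique and nondegenerate, so $w$ is smooth outside a ball. Pick $u_0\in C^\infty(\R^2)$ with $u_0\ge w$ and $u_0=w$ outside a larger ball $U$. Since $w$ is $1$-Lipschitz, \eqref{e:HL} gives $u_t\ge w-t/2$. Conversely, if $p$ attains the minimum for $w(x)$, then $w(x-tp)\le w(x)-t$. When $t>\max w-\inf_Uw$, this forces $x-tp\notin U$, and the choice $y=x-tp$ in \eqref{e:HL} gives $u_t(x)\le w(x)-t/2$.

Hence $u_t=w-t/2$ for all large $t$. For this smooth Lipschitz datum, \eqref{e:integer} fails at all these times.

\subsection{Optimality of \eqref{e:weak}}
Let $n=1$, $H=0$, $t=1$ and $\mathcal A=[\frac12,1]$. Let $u_0(y)=-y^2/2$ for $|y|\le1$, and $u_0(y)=\frac12-|y|$ otherwise. For $A<1$,
$$
u^A_1(x)=-\frac{x^2}{2(1-A)}\qquad\text{when }|x|<1-A .
$$
On this interval $\kappa_{u^A_1}\ge1/(1-A)$, and the graph of the derivative has length at least $2$. For $R=1$ and $\lambda\ge2$, the left-hand side of \eqref{e:weak} is therefore at least $2/\lambda$. Data depending only on $y_1$ give the same rate in every dimension.

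\begin{thebibliography}{99}

\bibitem{aa} G. Alberti, L. Ambrosio, \emph{A geometrical approach to monotone functions in $\R^n$}, Math. Z. 230 (1999), 259--316.

\bibitem{aac} G. Alberti, L. Ambrosio, P. Cannarsa, \emph{On the singularities of convex functions}, Manuscripta Math. 76 (1992), 421--435.

\bibitem{adl} L. Ambrosio, C. De Lellis, \emph{A note on admissible solutions of 1D scalar conservation laws and 2D Hamilton--Jacobi equations}, J. Hyperbolic Differ. Equ. 1 (2004), 813--826.

\bibitem{acd} C. Arnal, D. Cohen-Steiner, V. Divol, \emph{Critical points of the distance function to a generic submanifold}, arXiv:2312.13147.

\bibitem{be} M. Bardi, L. C. Evans, \emph{On Hopf's formulas for solutions of Hamilton--Jacobi equations}, Nonlinear Anal. 8 (1984), 1373--1381.

\bibitem{bc} P. Bernard, G. Contreras, \emph{A generic property of families of Lagrangian systems}, Ann. of Math. 167 (2008), 1099--1108.

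\bibitem{bia} S. Bianchini, \emph{SBV regularity of systems of conservation laws and Hamilton--Jacobi equation}, J. Math. Sci. 201 (2014), 733--745.

\bibitem{bdr} S. Bianchini, C. De Lellis, R. Robyr, \emph{SBV regularity for Hamilton--Jacobi equations in $\R^n$}, Arch. Ration. Mech. Anal. 200 (2011), 1003--1021.

\bibitem{bt1} S. Bianchini, D. Tonon, \emph{SBV regularity for Hamilton--Jacobi equations with Hamiltonian depending on $(t,x)$}, SIAM J. Math. Anal. 44 (2012), 2179--2203.

\bibitem{bt2} S. Bianchini, D. Tonon, \emph{SBV-like regularity for Hamilton--Jacobi equations with a convex Hamiltonian}, J. Math. Anal. Appl. 391 (2012), 190--208.

\bibitem{bog} I. A. Bogaevsky, \emph{Perestroikas of shock waves and singularities of minimum functions}, Phys. D 173 (2002), 1--28.

\bibitem{cs} P. Cannarsa, C. Sinestrari, \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, 2004.

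\bibitem{cd} L. Caravenna, S. Daneri, \emph{The disintegration of the Lebesgue measure on the faces of a convex function}, J. Funct. Anal. 258 (2010), 3604--3661.

\bibitem{ch} A. Colesanti, D. Hug, \emph{Hessian measures of semi-convex functions and applications to support measures of convex bodies}, Manuscripta Math. 101 (2000), 209--238.

\bibitem{del} C. De Lellis, \emph{Hyperbolic equations and SBV functions}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (2010), Exp. no. 6.

\bibitem{fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{hsy} B. R. Hunt, T. Sauer, J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.

\bibitem{lar} D. G. Larman, \emph{On a conjecture of Klee and Martin for convex bodies}, Proc. London Math. Soc. 23 (1971), 668--682.

\bibitem{lr} P.-L. Lions, J.-C. Rochet, \emph{Hopf formula and multitime Hamilton--Jacobi equations}, Proc. Amer. Math. Soc. 96 (1986), 79--84.

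\bibitem{lp} J.-G. Liu, R. L. Pego, \emph{Analysis of the adhesion model and the reconstruction problem in cosmology}, arXiv:2511.09800.

\bibitem{mather} J. N. Mather, \emph{Distance from a submanifold in Euclidean space}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 199--216.

\bibitem{ton} D. Tonon, \emph{Regularity results for Hamilton--Jacobi equations}, Ph.D. thesis, SISSA, 2011.

\bibitem{vdfn} M. Vergassola, B. Dubrulle, U. Frisch, A. Noullez, \emph{Burgers' equation, Devil's staircases and the mass distribution for large-scale structures}, Astron. Astrophys. 289 (1994), 325--356.

\end{thebibliography}

\end{document}
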